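\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\capa}{\operatorname{cap}}

\title{The renewal theorem on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an adapted, spread out and transient probability measure on a locally compact second countable group $G$. We determine when the potential $\delta_x*\sum_n\mu^{*n}$ fails to vanish as $x\to\infty$, and we find all its limits, with no assumption on $G$ or on moments. It fails to vanish exactly when $G=N\rtimes\Z$ or $N\rtimes\R$ with a compacting action and the first ladder step of the walk is integrable. The groups that occur are thus the compact extensions of $\Z$ and $\R$ and the amenable non-elementary hyperbolic groups. An example shows that the theorem is false for singular measures. The proof counts entrances into compact sets against Haar measure, which left translations rescale. This yields a local contraction property for pairs of trajectories, from which the structure of $G$ is read off.
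\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $G$ be a locally compact second countable group and let $\gamma_1,\gamma_2,\dots$ be independent elements of $G$ with law $\mu$. Put $X_0=e$ and $X_n=\gamma_1\cdots\gamma_n$. The random walk started at $x$ is $(xX_n)$, and its \emph{potential} is the measure
\[
U_x=\delta_x*U,\qquad U=\sum_{n\ge0}\mu^{*n}.
\]
We write $Uf(x)=\int f\,dU_x$, and $x\to\infty$ means that $x$ leaves every compact set. The standard hypotheses are the following.

\medskip
\noindent{\bf Hypothesis A} (adapted): \emph{the support of $\mu$ generates a dense subgroup.}

\noindent{\bf Hypothesis T} (transient): \emph{$U$ is finite on compact sets.}

\noindent{\bf Hypothesis S} (spread out): \emph{some power $\mu^{*n}$ is not singular with respect to Haar measure.}

\paragraph{The renewal problem.}
The walk is of \emph{type I} if $U_x\to0$ vaguely as $x\to\infty$, and of \emph{type II} otherwise. The renewal problem asks which walks are of type II, and what the limits of $U_x$ are. On $\R$ the answer is the theorem of Blackwell and Feller--Orey. Our aim is to answer both questions on every group.

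A \emph{compacting decomposition} of $G$ is a topological semidirect product
\[
G=N\rtimes\{a_s: s\in\A\},\qquad \A=\Z\text{ or }\R,
\]
with the following property: there is a compact set $V\subset N$ such that every compact $C\subset N$ satisfies $a_sCa_{-s}\subset V$ for all large $s$. The affine groups of local fields and of homogeneous trees are examples. The \emph{level} is the homomorphism $\chi(va_s)=s$, where $v\in N$. Such a group is compactly generated, and $|g|$ denotes the word length for a compact symmetric generating neighbourhood of $e$. The first \emph{ladder time} is
\[
\tau=\inf\{n\ge1:\chi(X_n)<0\}.
\]

\begin{theo}\label{main}
Assume {\bf A}, {\bf T} and {\bf S}. The walk is of type II if and only if $G$ has a compacting decomposition for which
\begin{equation}\tag{L}
\tau<\infty\ \text{a.s.}\qquad\text{and}\qquad \E|X_\tau|<\infty .
\end{equation}
\end{theo}

On $\R$, a transient walk satisfies (L) for one of the two orientations exactly when its step is integrable. This is the classical criterion.

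\paragraph{The groups of type II.}
Compacting decompositions have a geometric meaning, found by Caprace, Cornulier, Monod and Tessera \cite{CCMT}. It gives the following.

\begin{coro}\label{groups}
\begin{enumerate}
\item The group $G$ carries a walk of type II satisfying {\bf A}, {\bf T} and {\bf S} if and only if either $G$ has a compact normal subgroup with quotient $\Z$ or $\R$, or $G$ is amenable and non-elementary Gromov hyperbolic.
\item Consider an irreducible transient Markov chain on the vertices of a connected locally finite graph, invariant under a closed vertex-transitive group $\Gamma$ of automorphisms. If its Green function $\mathcal G(x,y)$ does not tend to $0$ as $d(x,y)\to\infty$, then $\Gamma$ is amenable and the graph is hyperbolic.
\end{enumerate}
\end{coro}

\paragraph{The limits of the potential.}
In type II there is a single non-zero limit, up to translation.

\begin{theo}\label{limits}
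Assume {\bf A}, {\bf T} and {\bf S}, and fix a compacting decomposition satisfying {\rm(L)}. As $s\to+\infty$, the measure $U_{a_s}$ converges vaguely to a non-zero Radon measure $\nu$, and $\delta_{a_r}*\nu=\nu=\nu*\mu$ for all $r\in\A$. For $v_n\in N$ and $s_n\in\A$,
\[
U_{v_na_{s_n}}\longrightarrow
\begin{cases}
\delta_v*\nu&\text{if } v_n\to v\text{ and } s_n\to+\infty,\\
0&\text{if } v_n\to\infty\text{ or } s_n\to-\infty .
\end{cases}
\]
\end{theo}

\paragraph{Singular measures.}
Hypothesis {\bf S} is unnecessary on abelian groups, but it cannot be dropped in general.

\begin{theo}\label{example}
There is a group $G$ that is an increasing union of compact open subgroups and carries a symmetric measure of type II satisfying {\bf A} and {\bf T}.
\end{theo}

This group is unimodular and has no non-zero continuous homomorphism to $\R$. We do not decide whether {\bf S} can be dropped on Lie groups.

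\subsection{Context and prior results}

\paragraph{Abelian and unimodular groups.}
The case of the line is due to Blackwell \cite{Bl} and Feller--Orey \cite{FO}. Port and Stone \cite{PS} showed that the only abelian groups of type II are the compact extensions of $\Z$ and $\R$. Derriennic and Guivarc'h \cite{DG} proved that non-amenable groups are of type I. After further work in \cite{BR,GKR}, Sunyach \cite{Su} treated spread out walks on unimodular groups by means of capacities; see also \cite[Chapter 5]{Re}. For discrete groups, see the appendix of \cite{DGK}. We reprove the unimodular case for completeness and claim no novelty for it.

\paragraph{Non-unimodular groups.}
The closest earlier work is that of \'Elie \cite{El}. For spread out walks on almost connected groups, she found the groups of type II, which resemble the affine group of the line, and described the limits under moment assumptions. Brofferio \cite{Br04} obtained the renewal theorem on the affine group of a tree, again under moment assumptions. To our knowledge the classification was open for non-unimodular groups that are not almost connected. We also know of no earlier necessary and sufficient condition on $\mu$, even on the affine group of the line.

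\paragraph{Local contraction.}
Babillot, Bougerol and \'Elie \cite{BBE} proved a renewal theorem for centred walks on the affine group without Hypothesis {\bf S}. They also discovered local contraction: two trajectories of the critical affine recursion, driven by the same noise, are close whenever one of them returns to a compact set. Brofferio \cite{Br03} derived this from transience. Aoun, Brofferio and Peign\'e \cite{ABP} recently extended it to matrix recursions.

\subsection{Strategy of the proof and organisation of the paper}

The strategy comes from \cite{ABP}, although no theorem of that paper is used. Those authors follow two trajectories at once and count entrances into a set, instead of visits, against an invariant measure. They obtain dissipativity from a transformation that commutes with the dynamics and rescales the measure, a principle that goes back to \cite{GKR}. We run this argument on an unknown group. Local contraction then becomes a statement about the group itself.

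\paragraph{Counting entrances.}
Start the walk from right Haar measure. The mean number of visits to a compact neighbourhood is infinite, but the rate of first entrances is finite. This rate is the capacity of the set.

\paragraph{A commuting action.}
Left translations commute with the walk and multiply capacities by a modulus $\Delta$. If walks started near a distant point $x$ tend to reach $K$, then all translates $xB$ of large sets $B$ send part of their flux into $K$. On a non-unimodular group this forces $\Delta(x)$ to be small. So the potential can survive in one direction only.

\paragraph{The joint process.}
The trajectories $xX_n$ and $xgX_n$ differ by the left factor $xgx^{-1}$. If both are likely to reach $K$, then one walk is likely to visit two translates of $K$ that differ by this factor. The previous step allows this only when $xgx^{-1}$ is bounded. Thus conjugation by $x$ contracts.

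\paragraph{New contributions.}
The passage from this contraction to the decomposition of $G$ replaces the Lie theory of \cite{El} and needs no structure theory of totally disconnected groups. The necessity of (L) and the example also appear to be new. Periods of limit measures and ladder times are classical tools in this subject \cite{PS,GKR,El}.

\paragraph{Organisation of the paper.}
Section \ref{s.prelim} collects facts on hitting probabilities. Section \ref{s.decomp} constructs the decomposition, assuming Theorem \ref{direction}. Section \ref{s.proofs} proves Theorems \ref{main} and \ref{limits} and Corollary \ref{groups}. Section \ref{s.flux} proves Theorem \ref{direction}, and Section \ref{s.example} proves Theorem \ref{example}.

\section*{AI disclosure}
This paper was written by an AI system. The accounts of the classical literature above were not checked against the originals, and no proof depends on them. Apart from textbook facts, the proofs quote only two results, which are stated where they are used.

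\section{Setting and preliminary results}\label{s.prelim}

Hypotheses {\bf A}, {\bf T} and {\bf S} are in force in Sections \ref{s.prelim}--\ref{s.flux}. Let $Pf(x)=\int f(x\gamma)\,d\mu(\gamma)$, so that $Uf=\sum_nP^nf$. Fix a right Haar measure $m$. It is $P$-invariant.

\subsection{Hitting probabilities}

For a compact set $K$ put
\[
h_K(x)=\P(xX_n\in K\text{ for some }n\ge0).
\]
Then $h_{gK}(gx)=h_K(x)$. Stopping at the first visit to $K$ gives
\begin{equation}\label{max}
h_K\le U\one_K\le U(K^{-1}K)\,h_K .
\end{equation}
Call $(x_n)$ a \emph{returning sequence} if $x_n\to\infty$ and $\liminf_n h_K(x_n)>0$ for some compact $K$. By \eqref{max}, the walk is of type II if and only if such a sequence exists. Applying \eqref{max} to the support of $f(g\,\cdot)-f$ shows that, for $f\in C_c(G)$,
\begin{equation}\label{left}
\sup_x|Uf(gx)-Uf(x)|\to0\qquad\text{as }g\to e .
\end{equation}
If $u=Uf$ with $f\ge0$, or $u=h_K$, then stopping at the first visit to a compact set $B$ gives
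\begin{equation}\label{super}
u(x)\ge h_B(x)\inf_B u .
\end{equation}

We need continuous versions of $h_K$. Let $\Phi=\{\varphi\in C_c(G):0\le\varphi\le1\}$ and
\[
h_\varphi(x)=1-\E\prod_{n\ge0}\bigl(1-\varphi(xX_n)\bigr),\qquad\varphi\in\Phi .
\]
If $\one_K\le\varphi\le\one_{K'}$, then $h_K\le h_\varphi\le h_{K'}$. We have $|h_\varphi-h_\psi|\le U|\varphi-\psi|$ and $h_\varphi(gx)=h_{\varphi(g\,\cdot)}(x)$, so $h_\varphi$ is continuous. Moreover $h_\varphi-Ph_\varphi=\varphi(1-Ph_\varphi)$ and $P^nh_\varphi\le P^nU\varphi\to0$. Hence $h_\varphi=Uf$ for a non-negative $f\in C_c(G)$.

\subsection{Slow oscillation}

This is the only place where {\bf S} is used.

\begin{prop}\label{slow}
For $f\in C_c(G)$ and $B$ compact,
\[
\sup_{g\in B}|Uf(xg)-Uf(x)|\to0\qquad\text{as }x\to\infty .
\]
\end{prop}

\begin{proof}
We may assume $f\ge0$. Put $u=Uf$.

\emph{Step 1: $u(\cdot\,g)-u\in L^2(m)$ for every $g$.}
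For $0<r<1$, the function $u_r=\sum_nr^nP^nf$ belongs to $L^2(m)$. By right invariance of $m$,
\begin{align*}
\iint\bigl(u_r(x\gamma)-u_r(x)\bigr)^2dm(x)\,d\mu(\gamma)
&=2\langle u_r-Pu_r,u_r\rangle\\
&\le2\langle u_r-rPu_r,u_r\rangle\le2\langle f,u\rangle .
\end{align*}
By Fatou's lemma, the Borel subgroup $L=\{g:u(\cdot\,g)-u\in L^2(m)\}$ has $\mu(L)=1$. By {\bf S} it has positive Haar measure, so it is open and closed. By {\bf A}, $L=G$.

\emph{Step 2: convergence for fixed $g$.}
Let $\eps>0$. By \eqref{left} there is a compact neighbourhood $W$ of $e$ such that $|u(xg)-u(x)|\ge\eps$ implies $|u(\cdot\,g)-u|\ge\eps/2$ on $Wx$. Since $m(Wx)=m(W)$, Step 1 excludes this for $x$ outside a compact set.

\emph{Step 3: uniformity.}
We use the classical argument for slowly varying functions. Let $x_n\to\infty$ and $g_n\in B$, and put
\begin{align*}
A_n&=\{b\in BW:|u(x_nb)-u(x_n)|<\eps\},\\
A'_n&=\{b\in W:|u(x_ng_nb)-u(x_ng_n)|<\eps\}.
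\end{align*}
By Step 2, the left Haar measure of $BW\setminus A_n$ tends to $0$, while that of $g_nA'_n\subset BW$ tends to that of $W$. So $g_nA'_n$ meets $A_n$ for large $n$, and then $|u(x_ng_n)-u(x_n)|<2\eps$.
\end{proof}

Without {\bf S}, the subgroup $L$ is still dense. If $G$ has a basis of conjugation invariant neighbourhoods of $e$, then $u$ is uniformly continuous on both sides and Step 2 extends to all $g$. On such groups, in particular on abelian groups, our theorems therefore hold without {\bf S}.

Apply Proposition \ref{slow} to $h_\varphi$. If $K$ lies in the interior of a compact set $K'$, then for every compact $B$,
\begin{equation}\label{slowset}
\inf_{g\in B}h_{K'}(xg)\ge\sup_{g\in B}h_K(xg)-o(1)\qquad\text{as }x\to\infty .
\end{equation}
From now on $K'$ denotes a fixed compact neighbourhood of $K$.

\subsection{Visiting two sets}

Put
\[
\bar h_K(y)=\sup_{k\in K}h_K(yk),\qquad
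\beta_K(y)=\max\{\bar h_K(y),\bar h_K(y^{-1})\}.
\]
Write $\P_\pi$ for the law of the walk with a finite initial measure $\pi$.

\begin{lemma}\label{two}
For all $a,b\in G$,
\[
\P_\pi(\text{visit both $aK$ and $bK$})\le\beta_K(a^{-1}b)\;\P_\pi(\text{visit }aK\cup bK).
\]
\end{lemma}

\begin{proof}
Stop at the first visit to $aK\cup bK$. From a point $ak$, the walk visits $bK$ with probability $h_K(b^{-1}ak)$. The case of a point $bk$ is symmetric.
\end{proof}

\section{Construction of the compacting decomposition}\label{s.decomp}

In this section the walk is of type II. We rely on the following result, proved in Section \ref{s.flux}.

\begin{theo}\label{direction}
If the walk is of type II, there is a non-zero continuous homomorphism $\chi:G\to\R$ such that $\chi(x_n)\to+\infty$ for every returning sequence $(x_n)$.
\end{theo}

It follows that for every compact $K$ and every $c\in\R$,
\begin{equation}\label{vanish}
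\bar h_K(y)\to0\qquad\text{as }y\to\infty\text{ with }\chi(y)\le c .
\end{equation}

\subsection{Local contraction of the joint process}

\begin{lemma}\label{rigid}
Given a compact set $K$, $\eta>0$ and $c\ge0$, there is a compact set $D$ with the following property. If $|\chi(a^{-1}b)|\le c$, and the walk from some starting point visits both $aK$ and $bK$ with probability at least $\eta$, then $a^{-1}b\in D$.
\end{lemma}

\begin{proof}
Lemma \ref{two} gives $\beta_K(a^{-1}b)\ge\eta$. By \eqref{vanish}, the set $\{|\chi|\le c,\ \beta_K\ge\eta\}$ is relatively compact.
\end{proof}

Since $xgX_n=(xgx^{-1})\,xX_n$, the joint process gives the identity
\begin{equation}\label{joint}
h_K(xg)=h_{w^{-1}K}(x),\qquad w=xgx^{-1}.
\end{equation}

\begin{prop}[Local contraction]\label{contract}
Given a compact set $K$ and $c\ge0$, there is a compact set $D$ with the following property. For every compact $B\subset\{|\chi|\le c\}$ we have $xBx^{-1}\subset D$, provided $h_K(x)\ge3/4$ and $x$ lies outside a compact set depending on $B$.
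\end{prop}

\begin{proof}
By \eqref{slowset}, such $x$ satisfy $h_{K'}(xg)\ge2/3$ for all $g\in B$. By \eqref{joint}, the walk from $x$ visits both $K'$ and $w^{-1}K'$ with probability at least $1/3$. As $\chi(w)=\chi(g)$, Lemma \ref{rigid} applies.
\end{proof}

The point is that $D$ does not depend on $B$. To use this we must find distant points from which a compact set is reached with probability close to $1$.

\subsection{Periods}

By \eqref{max}, the bound $|h_\varphi-h_\psi|\le U|\varphi-\psi|$ and a diagonal argument, every returning sequence has a subsequence along which
\[
H(\varphi)=\lim_nh_\varphi(x_n)
\]
exists for all $\varphi\in\Phi$. Fix such a subsequence, and note that $H\ne0$. Call $a\in G$ a \emph{period} of $H$ if $h_\varphi(ax_n)\to H(\varphi)$ for all $\varphi$, that is, if $H(\varphi(a\,\cdot))=H(\varphi)$. By \eqref{left} the periods form a closed subgroup.

\begin{lemma}\label{periods}
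\begin{enumerate}
\item For $g\in G$, every limit point of $(x_ngx_n^{-1})$ is a period.
\item For every $\eps>0$ there is a compact set $K$ such that $h_K(a)\ge1-\eps$ for all periods $a$ with $\chi(a)$ large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $w_n=x_ngx_n^{-1}\to a$ along a subsequence. By Proposition \ref{slow}, $h_\varphi(w_nx_n)=h_\varphi(x_ng)\to H(\varphi)$. By \eqref{left}, $h_\varphi(w_nx_n)-h_\varphi(ax_n)\to0$.

2. Let $\theta=\sup_\Phi H>0$ and $\eps<1/3$. Choose $\varphi$ with $H(\varphi)\ge(1-\eps)\theta$, and let $K$ be its support. Fix a period $a$ and let $n\to\infty$. The walk from $x_n$ visits each of $K$ and $aK$ with probability at least $(1-\eps)\theta-o(1)$. It visits their union with probability at most $\theta+o(1)$. So it visits both with probability at least $(1-2\eps)\theta-o(1)$, and Lemma \ref{two} gives
\[
\beta_K(a)\ge1-2\eps .
\]
As $\chi(a)\to+\infty$, we have $\bar h_K(a^{-1})\to0$ by \eqref{vanish}. Hence $\bar h_K(a)\ge1-2\eps$ for large $\chi(a)$, and then $h_{K'}(a)\ge1-3\eps$ by \eqref{slowset}.
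\end{proof}

\subsection{The decomposition}

We use the lifting theorem for one-parameter subgroups \cite[\S4.15]{MZ}: \emph{a continuous surjective homomorphism from a locally compact second countable group onto $\R$ has a continuous homomorphic section.} The same statement for $\Z$ is trivial.

\begin{prop}\label{decomp}
If the walk is of type II, then $G$ has a compacting decomposition such that
\begin{equation}\tag{F}
\sup_{K\ \mathrm{compact}}\ \liminf_{s\to+\infty}h_K(a_s)=1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: there is a period $t$ with $\chi(t)>0$.}
Let $(x_n)$ and $H$ be as above, with $h_K(x_n)\ge\delta>0$. Fix $g$ with $\chi(g)>0$ and an integer $J\ge4/\delta$, and put $w_n=x_ngx_n^{-1}$. By \eqref{slowset} and \eqref{joint}, for large $n$ the walk from $x_n$ visits each of the sets $w_n^{-j}K'$, $0\le j<J$, with probability at least $\delta/2$.

These probabilities add up to at least $2$. By Bonferroni's inequality, two of the sets are both visited with probability at least $J^{-2}$. By Lemma \ref{rigid}, for some $1\le j<J$ the sequence $w_n^j=x_ng^jx_n^{-1}$ has a limit point $t$. It is a period, and $\chi(t)=j\chi(g)>0$.

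\emph{Step 2: $\chi(G)$ is closed.}
By Lemma \ref{periods}, there is a compact set $K$ with $h_K(t^k)\ge3/4$ for large $k$. By Proposition \ref{contract} with $c=1$, every $g$ with $|\chi(g)|\le1$ has a conjugate in one compact set $D$. Thus $\chi(G)\cap[-1,1]=\chi(D)\cap[-1,1]$ is closed, and so is the subgroup $\chi(G)$. After multiplying $\chi$ by a positive constant, $\chi(G)=\A$ is $\Z$ or $\R$.

\emph{Step 3: a section made of periods.}
Extract from the returning sequence $(t^k)$ a subsequence with a limit $H'$. For every $g$, the sequence $(t^kgt^{-k})$ is bounded by Proposition \ref{contract}. Its limit points along the subsequence are periods of $H'$ of level $\chi(g)$. So $\chi$ maps the closed group of periods of $H'$ onto $\A$. Let $s\mapsto a_s$ be a continuous homomorphic section with values in that group, and put $N=\ker\chi$. Then $G=N\rtimes\{a_s\}$.

Lemma \ref{periods}, applied to $H'$, gives (F). Proposition \ref{contract} with $c=0$ and $x=a_s$ then shows that the decomposition is compacting, with $V=D\cap N$.
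\end{proof}

\section{Proof of the main theorems}\label{s.proofs}

Fix a compacting decomposition of $G$, with level $\chi$. We show that (F) implies the conclusions of Theorem \ref{limits}, and that (F) is equivalent to (L). Since (F) implies type II, Theorems \ref{main} and \ref{limits} then follow from Proposition \ref{decomp}.

\subsection{Convergence of the potential}

\begin{prop}\label{conv}
Assume {\rm(F)}. For every compact $K$ and $\delta>0$ there is a compact set $D$ such that
\begin{equation}\label{line}
\{h_K\ge\delta\}\subset D\,\{a_s:s\ge0\}.
\end{equation}
Moreover the conclusions of Theorem \ref{limits} hold.
\end{prop}

\begin{proof}
Every element of $N$ has a conjugate in $V$. So the homomorphism of Theorem \ref{direction} is bounded on $N$, hence zero on $N$. By (F) it is a positive multiple of the level. We may therefore use \eqref{vanish} and Lemma \ref{rigid} for the level $\chi$.

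\emph{Step 1: proof of \eqref{line}.}
Enlarge $K$ so that $h_K(a_s)\ge1-\delta/2$ for $s\ge s_0\ge0$. The points $x$ with $h_K(x)\ge\delta$ and $\chi(x)\le s_0$ form a relatively compact set. Suppose $h_K(x)\ge\delta$ and $s=\chi(x)>s_0$. The walk from $e$ visits both $x^{-1}K$ and $a_{-s}K$ with probability at least $\delta/2$. By Lemma \ref{rigid}, $xa_{-s}$ lies in a fixed compact set.

\emph{Step 2: existence of $\nu$.}
Let $f\in C_c(G)$ be non-negative. By \eqref{super} with $B=a_rK$,
\[
Uf(a_s)\ge h_K(a_{s-r})\inf_{k\in K}Uf(a_rk).
\]
Let $s\to+\infty$, then $r\to+\infty$ using Proposition \ref{slow}, and finally take the supremum over $K$ using (F). This gives
\[
\liminf_{s\to+\infty}Uf(a_s)\ge\limsup_{r\to+\infty}Uf(a_r).
\]
So $U_{a_s}$ has a vague limit $\nu$. It is non-zero by (F), and $\delta_{a_r}*\nu=\nu$ because $\delta_{a_r}*U_{a_s}=U_{a_{r+s}}$. The first case of the limit in Theorem \ref{limits} follows from \eqref{left}. The second follows from \eqref{line} and \eqref{max}.

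\emph{Step 3: $\nu*\mu=\nu$.}
Since $U_x*\mu=U_x-\delta_x$, Fatou's lemma shows that $\rho=\nu-\nu*\mu$ is a non-negative measure. It is invariant under left translation by each $a_r$, and $\rho*U\le\nu$. Hence $\int h_K\,d\rho\le\nu(K)<\infty$ for every compact $K$. Let $B$ be compact. By (F) and \eqref{slowset}, there is $K$ such that $h_K\ge1/2$ on $a_sB$ for all large $s$. Infinitely many of these sets are disjoint, and each has measure $\rho(B)$. So $\rho(B)=0$.
\end{proof}

\subsection{The ladder criterion}

\begin{prop}
Conditions {\rm(F)} and {\rm(L)} are equivalent.
\end{prop}

\begin{proof}[Proof that {\rm(F)} implies {\rm(L)}]
By (F), $\inf_n\chi(X_n)=-\infty$ almost surely. Let $0=\tau_0<\tau_1<\cdots$ be the times at which $\chi(X_n)$ reaches a new strict minimum. The elements $g_i=X_{\tau_{i-1}}^{-1}X_{\tau_i}$ are independent copies of $X_\tau$.

Choose a compact set $K\ni e$, put $c_0=\max_K\chi$, and choose $s_0>c_0$ so that $h_K(a_s)\ge0.9$ for $s\ge s_0$. By \eqref{line}, $\{h_K\ge0.1\}$ is contained in a set $\mathcal L=D\{a_r:r\ge0\}$ with $D$ compact. There are constants $c_1,C\ge0$ such that
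\[
\chi(y)\ge-c_1,\qquad|y|\le C(1+\chi(y)^+)\qquad(y\in\mathcal L).
\]

\emph{Step 1: the ladder points stay in $\mathcal L$.}
Fix an integer $s\ge s_0$. Put $Y_i=a_sX_{\tau_i}$, $l_i=\chi(Y_i)$ and $\sigma=\min\{i:l_i\le c_0\}$. Let $E_s$ be the event that $Y_0,\dots,Y_\sigma\in\mathcal L$. The walk from $a_s$ cannot visit $K$ before time $\tau_\sigma$. Stopping at the first $i\le\sigma$ with $Y_i\notin\mathcal L$ gives $0.9\le\P(E_s)+0.1$, so $\P(E_s)\ge0.8$.

On $E_s$ we have $l_\sigma\in[-c_1,c_0]$. Apply this with $s-j$ in place of $s$. For every integer $0\le j\le s-s_0$, with probability at least $0.8$ some $l_i$ lies in $[j-c_1,j+c_0]$.

\emph{Step 2: long steps.}
Call step $i$ \emph{long} if $l_{i-1}>c_0$ and $|g_i|>2C(1+l_{i-1})$. On $E_s$ no step is long, because $|g_i|\le|Y_{i-1}|+|Y_i|$. Put $q(r)=\P(|g_1|>2C(1+r))$. Decomposing according to the first long step,
\[
1\ge\E\Bigl[\one_{E_s}\sum_{i:\,l_i>c_0}q(l_i)\Bigr]
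\ge\frac{0.6}{c_0+c_1+1}\sum_{c_0+c_1<j\le s-s_0}q(j+c_0).
\]
The second inequality uses Step 1 and the fact that each $l_i$ lies in at most $c_0+c_1+1$ of the intervals. Letting $s\to\infty$ gives $\E|g_1|<\infty$.
\end{proof}

\begin{proof}[Proof that {\rm(L)} implies {\rm(F)}]
Write $\alpha_s(v)=a_sva_{-s}$. Enlarge $V$ to the closure of $\bigcup_{s\ge0}\alpha_s(V\cup\{e\})$, which is compact. Then $\alpha_s(V)\subset V$ for $s\ge0$. Choose an integer $p\ge1$ with $\alpha_p(V^2)\subset V$. By induction on $j$,
\begin{equation}\label{horner}
\alpha_{pj}(V^{2^j})\subset V,\qquad
\alpha_{pj}(V)\cdots\alpha_p(V)\,V\subset V^2 .
\end{equation}
For $v\in N$, let $\|v\|$ be the least integer $j\ge0$ with $\alpha_j(v)\in V$.

\emph{Step 1: $\|v\|+|s|\le C(1+|va_s|)$.}
If $va_s$ is a product of $n\ge1$ generators, then $|s|=O(n)$. Also $v$ is a product of $n$ factors $\alpha_l(v')$, with $|l|=O(n)$ and $v'$ in a fixed compact set. Some $\alpha_j$ with $j=O(n)$ maps all the factors into $V$. By \eqref{horner}, $\|v\|\le j+p\lceil\log_2n\rceil$.

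\emph{Step 2: the first passage is tight.}
Let $\tau'$ be the first time at which $\chi(X_n)\le-2p$. It is reached after a number of ladder steps that has finite mean, so $\E|X_{\tau'}|<\infty$ by (L) and Wald's identity. Iterating $\tau'$ cuts the walk into independent, identically distributed pieces $v_ia_{-s_i}$. They satisfy $s_i\ge2p$ and, by Step 1, $\E(\|v_1\|+s_1)<\infty$.

Start at $a_s$ with $s>0$. Put $l_i=s-s_1-\dots-s_i$, and let $n$ be the first index with $l_n\le0$. After $n$ pieces the walk is at
\[
Y=\alpha_{l_0}(v_1)\cdots\alpha_{l_{n-1}}(v_n)\,a_{l_n}.
\]
Fix an integer $R\ge0$ and suppose that
\begin{equation}\label{good}
\|v_i\|+s_i\le R+l_{i-1}/2\qquad(1\le i\le n).
\end{equation}
Then $l_n\ge-R$. Since $l_{i-1}\ge2p(n-i)$, we also have $\alpha_{R+l_{i-1}}(v_i)\in\alpha_{p(n-i)}(V)$. By \eqref{horner}, $Y$ belongs to the compact set
\[
K_R=\alpha_{-R}(V^2)\,\{a_l:-R\le l\le0\}.
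\]
The $i$-th piece is independent of $l_{i-1}$, and each interval $(2pj,2p(j+1)]$ contains at most one of the $l_i$. So \eqref{good} fails with probability at most
\[
\sum_{j\ge0}\P(\|v_1\|+s_1>R+pj).
\]
This bound does not depend on $s$ and tends to $0$ as $R\to\infty$, which proves (F).
\end{proof}

\subsection{Proof of Corollary \ref{groups}}

1. We use \cite[Theorem A]{CCMT}: \emph{a locally compact group is amenable and non-elementary hyperbolic if and only if it is of the form $N\rtimes\Z$ or $N\rtimes\R$, where $N$ is non-compact and contains a compact set $V$ such that, for each $v\in N$, $\alpha_k(v)\in V$ for all large integers $k$.}

This pointwise condition is equivalent to ours. Indeed, by Baire's theorem one of the closed sets $\{v:\alpha_k(v)\in V\text{ for all }k\ge j\}$ has non-empty interior. A compact set $C$ is covered by finitely many left translates of it, so $\alpha_k(C)\subset V^2$ for large $k$. Real values of $s$ are covered by replacing $C$ with $\bigcup_{0\le r\le1}\alpha_r(C)$.

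Together with the lifting theorem, this shows that the groups in the statement are exactly those with a compacting decomposition. The condition is therefore necessary by Theorem \ref{main}. Conversely, let $O$ be a relatively compact open generating neighbourhood of $e$, and choose $k$ so that $\chi\le-1$ on $Oa_{-k}$. Normalised Haar measure on $Oa_{-k}$ satisfies {\bf A}, {\bf T}, {\bf S} and (L).

2. Let $p$ be the transition kernel and $K$ the stabiliser of a vertex $o$. Put $d\mu(g)=p(o,go)\,dg$, where $dg$ is the left Haar measure of $\Gamma$ giving mass $1$ to $K$. Then $(xX_no)$ is the given chain started at $xo$, and $\mathcal G(xo,o)=U\one_K(x)$. So $\mu$ satisfies {\bf A}, {\bf T} and {\bf S} and is of type II. Apply part 1, and note that the graph is quasi-isometric to $\Gamma$. \qed

\section{Entrances and the commuting action}\label{s.flux}

We now prove Theorem \ref{direction}, using only Section \ref{s.prelim}.

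\subsection{The flux into a compact set}

For a compact set $K$ put
\[
e_K(x)=\one_K(x)\,\P(xX_n\notin K\text{ for all }n\ge1),\qquad\capa(K)=\int e_K\,dm<\infty .
\]
Decomposing at the last visit to $K$ gives $h_K=Ue_K$. In particular $\capa(K)>0$ when $m(K)>0$.

Let a check denote the same objects for the law of $\gamma_1^{-1}$, which is also transient. The operators $P$ and $\check P$ are adjoint with respect to $m$. For a compact set $D$, let $\pi_D=\check e_D\,m$. This measure describes the first entrances into $D$ of the stationary flow of trajectories. If $K\subset D$, then
\begin{equation}\label{flux}
\int h_K\,d\pi_D=\int e_K\,\check U\check e_D\,dm=\int e_K\,\check h_D\,dm=\capa(K).
\end{equation}
So $\capa(K)$ is the flux of trajectories that enter $K$. Define the continuous homomorphism $\Delta:G\to(0,\infty)$ by $m(gB)=\Delta(g)m(B)$, and put
\[
c_\infty=\sup_{B\ \mathrm{compact}}\capa(B)\in(0,\infty].
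\]
Left translations commute with the walk, so
\begin{equation}\label{scale}
\capa(gB)=\Delta(g)\capa(B).
\end{equation}

\begin{lemma}\label{balance}
Let $(x_n)$ be a returning sequence. There is $C<\infty$ such that
\[
\capa(B)\limsup_n\Delta(x_n)\le C\qquad\text{for every compact set }B.
\]
\end{lemma}

\begin{proof}
Suppose $h_K(x_n)\ge\delta$ for large $n$. By \eqref{slowset}, $h_{K'}\ge\delta/2$ on $x_nB$ for large $n$. By \eqref{super}, $h_{K'}\ge\frac\delta2h_{x_nB}$ everywhere. Integrate this against $\pi_D$, with $D=K'\cup x_nB$. By \eqref{flux} and \eqref{scale},
\[
\capa(K')\ge\tfrac\delta2\,\Delta(x_n)\capa(B).\qedhere
\]
\end{proof}

\subsection{The non-unimodular case}

If $\Delta\not\equiv1$, then $c_\infty=\infty$ by \eqref{scale}. Lemma \ref{balance} gives $\Delta(x_n)\to0$ for every returning sequence. So Theorem \ref{direction} holds with $\chi=-\log\Delta$.

\subsection{The unimodular case}

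If $\Delta\equiv1$ and the walk is of type II, then Lemma \ref{balance} gives $c_\infty<\infty$. We build $\chi$ from the order in which the walk visits distant sets.

\begin{lemma}\label{noreturn}
For $\varphi,\psi\in\Phi$, we have $h_\varphi(y)\,h_\psi(y^{-1})\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $K_1$ and $K_2$ be the supports of $\varphi$ and $\psi$. By Proposition \ref{slow}, the walk from $e$ visits $y^{-1}K_1$ and afterwards $K_2$ with probability at least $h_\varphi(y)\bigl(h_\psi(y^{-1})-o(1)\bigr)$. But the path up to the last visit to $K_2$ is almost surely finite. So this probability tends to $0$.
\end{proof}

\emph{Step 1: one half of $G$ leads back to a compact set.}
Choose $K$ with $\capa(K)\ge0.98\,c_\infty$. For $y\in G$, start the walk from $\pi=\pi_{K\cup yK}$. By \eqref{flux} and \eqref{scale}, each of $K$ and $yK$ is visited with $\P_\pi$-measure at least $0.98\,c_\infty$, and their union with measure at most $c_\infty$. Lemma \ref{two} gives $\beta_K(y)\ge0.96$.

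Fix $\varphi\in\Phi$ equal to $1$ on $K$, with support $K_1$, and put $h=h_\varphi$. By Proposition \ref{slow} and Lemma \ref{noreturn}, there is a symmetric compact set $D$ with the following two properties for $y\notin D$. One of $h(y)$, $h(y^{-1})$ is at least $0.9$ and the other is at most $0.1$. Also $|h(yk)-h(y)|\le0.1$ for $k\in K_1$.

The set $E=\{h\ge1/2\}$ then satisfies:
\begin{itemize}
\item[(a)] For $y\notin D$, exactly one of $y$ and $y^{-1}$ lies in $E$.
\item[(b)] For $B$ compact and $y$ outside a compact set depending on $B$, we have $\one_E(yg)=\one_E(y)=\one_E(gy)$ for all $g\in B$.
\item[(c)] If $x,y\in E\setminus D$, then $xy\in E$.
\end{itemize}
The first equality in (b) comes from Proposition \ref{slow}, and the second follows by taking inverses and using (a). For (c), apply \eqref{super} with $B=xK_1$:
\[
h(xy)\ge h_{K_1}(y)\inf_{k\in K_1}h(xk)\ge0.9\cdot0.8>1/2 .
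\]

\emph{Step 2: the homomorphism.}
Put
\[
\chi(g)=\int\bigl(\one_E(yg)-\one_E(y)\bigr)\,dm(y).
\]
By (b) the integrand has compact support, locally uniformly in $g$, so $\chi$ is finite and continuous. It is a homomorphism by right invariance of $m$.

Let $g\to\infty$ in $E$. By (c) the integrand is at least $-\one_D$, and by (b) it converges pointwise to $\one_{G\setminus E}$. The measure $m$ is infinite and invariant under inversion, so (a) gives $m(G\setminus E)=\infty$. By Fatou's lemma, $\chi(g)\to+\infty$.

Finally let $(x_n)$ be a returning sequence. Lemma \ref{noreturn} gives $h(x_n^{-1})\to0$, so $x_n\in E$ for large $n$. Hence $\chi(x_n)\to+\infty$. This completes the proof of Theorem \ref{direction}. \qed

\section{A singular walk of type II}\label{s.example}

We prove Theorem \ref{example}. The group is of the kind introduced in \cite{AGW,Wi}. Its useful feature is that each group of permutations of a finite set is conjugate into one compact open subgroup.

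\paragraph{The group.}
For $j\ge4$ let $p_j$ be proportional to $2^{-j^2}$, with total sum $1$. Then
\begin{equation}\label{weights}
\sum_{i>j}p_i\le4^{-j}p_j .
\end{equation}
Split $\{1,2,\dots\}$ into consecutive finite blocks $I_1=\{1\},I_2,\dots$, and put $J_n=I_1\cup\dots\cup I_n$. Choose the sizes so that
\[
|I_n|\ge\max\{|J_{n-1}|,\ 2^n/p_{2n+2}\}\qquad(n\ge2).
\]
Put $S_n=\Sym(J_n)$ and $G_n=S_n\times\prod_{j>n}\Sym(I_j)$. Each $G_n$ is a compact group, open in $G_{n+1}$. Let $G=\bigcup_nG_n$, topologised so that $K=G_1$ is a compact open subgroup. The subgroup $\bigcup_nS_n$ is dense in $G$.

\paragraph{The measure.}
For $n\ge2$, let $s_n\in S_n$ be an involution that exchanges $J_{n-1}$ with a subset of $I_n$ and fixes all other points. Put $T_n=\Sym(s_nI_n)$, so that $S_{n-1}\subset T_n\subset S_n$.

A step of the walk first draws a label $j$ with probability $p_j$. For the label $2n$ the step is uniform on $T_n$, and for the label $2n+1$ it is $s_n$. The resulting measure $\mu$ is symmetric and adapted.

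\emph{Step 1: the walk is transient.}
Let $\sigma_n$ be the first time at which the label is at least $2n$, and let $E_n$ be the event that this label equals $2n$. By \eqref{weights} and the Borel--Cantelli lemma, $E_n$ holds for all large $n$.

On $E_n$, for $l\ge\sigma_n$, we have $X_l=w\theta b$. Here $w\in S_{n-1}$, the step $\theta$ is uniform on $T_n$, and $b$ is the product of the later steps. If $X_l\in K$, then $X_l(1)=1$, that is, $\theta^{-1}(w^{-1}(1))=b(1)$. Given the labels and the other steps, the left side is uniform on $s_nI_n$. So this has conditional probability at most $1/|I_n|$.

The mean number of visits to $K$ during $[\sigma_n,\sigma_{n+1})$ on the event $E_n$ is therefore at most $\E\sigma_{n+1}/|I_n|\le2^{-n}$. Hence $K$ is almost surely visited finitely often. Since $K$ is a subgroup, the number of visits is geometric and $U(K)<\infty$. As $U(gK)\le U(K)$ for all $g$, Hypothesis {\bf T} holds.

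\emph{Step 2: the walk is of type II.}
Put $x_1=e$ and $x_n=x_{n-1}s_n$. The permutation $x_n$ does not preserve $J_{n-1}$, so $x_n\notin G_{n-1}$ and $x_n\to\infty$. Since $x_{n-1}$ fixes $I_n$ pointwise,
\[
x_nT_nx_n^{-1}=\Sym(x_{n-1}I_n)=\Sym(I_n)\subset K .
\]
Every step with label at most $2n$ lies in $T_n$, and so fixes the coset $Kx_n$. By \eqref{weights}, the first step with a larger label is $s_n$ with probability at least $1-4^{-2n-1}$. That step moves $Kx_n$ to $Kx_{n-1}$. By induction,
\[
U\one_K(x_n)\ge h_K(x_n)\ge1-\sum_{j\ge2}4^{-2j-1}>0.99\qquad\text{for all }n.
\]
This proves Theorem \ref{example}. \qed

\end{document}
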